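# Global error estimates of the Gauss–Seidel projection method and of high-order fully decoupled schemes for the Landau–Lifshitz–Gilbert equation with arbitrary damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we prove that the Gauss–Seidel projection method of Wang, García-Cervera and E converges. The method advances the Landau–Lifshitz–Gilbert equation by scalar elliptic solves with constant coefficients, followed by a rescaling to unit length. For every damping parameter $\alpha>0$ and in up to three dimensions, its error in the discrete $H^2$ norm is $O(\tau+h^2)$ on any interval where the solution is smooth. No relation between the time step $\tau$ and the mesh size $h$ is needed. Adding extrapolation and an auxiliary energy variable, we obtain schemes of every order in time which are linear, fully decoupled and length preserving, and which dissipate the original energy for all $\tau$ and $h$.

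## 1. Introduction

The Landau–Lifshitz–Gilbert (LLG) equation is the basic model for the dynamics of the magnetization in a ferromagnet. It combines a gyromagnetic rotation with a damping of strength $\alpha$, under a pointwise unit-length constraint. Both terms contain the Laplacian. In common materials $\alpha$ is much smaller than one, so the rotation dominates.

Most schemes with a convergence theory treat the rotation implicitly. These include the midpoint scheme [4] and the tangent plane scheme [2], which converge to weak solutions. They also include the semi-implicit projection schemes [3, 6] and the linearly implicit BDF schemes [1], for which error estimates are known. Each step of such a scheme solves a coupled system whose matrix changes in time.

Explicit treatment of the rotation leaves only constant-coefficient problems, but then the damping has to dominate. For the implicit-explicit Euler scheme, for example, the modulus of the frozen-coefficient amplification factor tends to $1/\alpha$ at high frequencies. Cai, Chen, Wang and Xie [5] proved second-order convergence of a scheme of this kind for $\alpha>3$. Li, Zheng and Shen [12] analyzed schemes of orders up to five, again with explicit rotation. Gui, Wang and Chen [10] reach small damping by adding artificial diffusion; as far as we know, their convergence proof concerns a simplified equation.

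The Gauss–Seidel projection method (GSPM) [17] was introduced in 2001 to combine constant coefficients with small damping. It extends the projection method of [7], and variants appear in [8, 11]. It is widely used, and computations show no step restriction of CFL type. However, we know of no proof that it converges, for any value of $\alpha$.

The purpose of this work is to give such a proof. In outline it resembles the strategy that Li, Zheng, Shen and Liu [13] used for the Cahn–Hilliard–Navier–Stokes system. There the unknowns are decoupled into constant-coefficient solves and then rescaled. A commutator estimate [14] lets the implicit dissipation absorb the explicit top-order coupling. An induction on the size of the error shows that the rescaling is harmless, and this gives global estimates in three dimensions. Finally, the energy-optimal (EOP) update $R^{n+1}=\min\{R^n,E^{n+1}\}$ of [15] ties an auxiliary variable to the true energy; like [13], we use this update for our energy law.

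In [13] the explicit coupling is smaller than the dissipation, whereas here it is larger by a factor $1/\alpha$. We therefore find a change of variable that does not see the rescaling, and a quadratic form that the Gauss–Seidel sweep conserves up to commutators. The damping then has to absorb only these commutators. Our contributions are the following.

- The unmodified GSPM converges with error $O(\tau+h^2)$ in $l^\infty(0,T;H^2)$, and hence in the maximum norm, for every $\alpha>0$ and without a CFL condition.
- For every $k$, an extrapolated scheme that uses the same solves has error $O(\tau^k+h^2)$.
- The EOP update gives an unconditional dissipation law for the original energy. The order is retained if the solution does not pass through an equilibrium.

To our knowledge, these are also the first error estimates of arbitrary order for constant-coefficient schemes for the full LLG equation with small damping. The use of a symmetrizer for parabolic difference schemes is classical [18], as is the use of error expansions [9, 16].

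Section 2 states the problem and collects the tools. Section 3 defines the schemes and proves energy stability. Section 4 contains the error analysis, and Section 5 concludes.

## 2. The problem description and preliminaries

Let $\Omega\subset\mathbb R^d$, $d\le3$, be a rectangular box, and let $\alpha>0$. We consider
$$
\partial_t m=-m\times H-\alpha\, m\times(m\times H),\qquad H=\Delta m+f(m),\qquad |m|=1, \tag{2.1}
$$
for $m:\Omega\times[0,T]\to\mathbb R^3$. The exchange constant has been scaled to one. The lower-order field is $f(m)=f_0-Bm$, where $f_0$ is a constant applied field. We allow two settings:

- periodic boundary conditions, with $B$ a symmetric operator that is bounded on every Sobolev space (this covers anisotropy and the periodic stray field);
- the condition $\partial_n m=0$, with $B$ a constant symmetric matrix.

Throughout we assume $m\in C^\infty(\overline\Omega\times[0,T])$. The energy law is
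$$
\frac{d}{dt}E(m)=-\frac{\alpha}{1+\alpha^2}\int_\Omega|\partial_tm|^2,\qquad
E(m)=\int_\Omega \tfrac12|\nabla m|^2+\tfrac12 m\cdot Bm-f_0\cdot m. \tag{2.2}
$$
For fields of unit length, (2.1) is equivalent to $\partial_tm=F(m)$, where
$$
F(m)=-m\times(\Delta m+f(m))+\alpha\big(\Delta m+|\nabla m|^2m+f(m)-(m\cdot f(m))m\big). \tag{2.3}
$$

The Neumann case reduces to the periodic one. Suppose that the normal derivatives of $m$ of odd order up to $2j-1$ vanish on a face. Applying $\partial_n^{2j-1}$ to the equation leaves $(\alpha-m\times)\partial_n^{2j+1}m=0$ on that face, and $\alpha-m\times$ is invertible. Hence the even reflection of $m$ is a smooth periodic solution. The cell-centered scheme with mirror ghost values is the periodic scheme applied to the reflected data. From now on, $\Omega$ is a torus.

We use a uniform grid with spacings $h_i$, and set $h=\max h_i$. Let $D_i^\pm$ be the one-sided difference quotients, and let $(\cdot,\cdot)$ and $\|\cdot\|$ be the discrete $L^2$ product and norm. Put
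$$
A=-\Delta_h=-\sum_iD_i^-D_i^+,\qquad \Lambda=(I+A)^{1/2},\qquad \|w\|_s=\|\Lambda^sw\|.
$$
Smooth functions are identified with their restrictions to the grid, so that $\|g\|_s\le C\|g\|_{C^s}$ for integers $s\ge0$. The discrete operator $B_h$ is assumed symmetric, with
$$
\|B_hw\|_s\le C\|w\|_s\quad(s=0,2),\qquad \|(B_h-B)g\|_2\le Ch^2\|g\|_{C^p} \tag{2.4}
$$
for some fixed $p$. This holds for a constant matrix, and for the spectral truncation of a bounded Fourier multiplier. The constants $C$ may depend on $\alpha,\Omega,T,f,m$ and on the order $k$, but not on $\tau$, $h$ or the time level.

For $0<\tau\le1$ define the commuting symmetric operators
$$
K=(I+\tau A)^{-1},\qquad K_\alpha=(I+\alpha\tau A)^{-1},\qquad S=I-K,\qquad \omega^2=\tau\Lambda^2(I+\tau\Lambda^2)^{-1}.
$$
We also use the dual pair of norms
$$
\|w\|_{s,+}=\|\omega w\|_s,\qquad \|w\|_{s,-}=\|\omega^{-1}w\|_s=\big(\|w\|_s^2+\tau^{-1}\|w\|_{s-1}^2\big)^{1/2}.
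$$
The first measures the dissipation in one step, and the second measures remainders. Comparing eigenvalues gives
$$
S\le\omega^2\le S+\tau I,\qquad \omega\le\sqrt\tau\,\Lambda,\qquad \min(1,\alpha)S\le I-K_\alpha\le\max(1,\alpha)S, \tag{2.5}
$$
$$
\sqrt{\tau/2}\,\|w\|_s\le\|w\|_{s,+}\le\|w\|_s\le\|w\|_{s,-}\le\sqrt{2/\tau}\,\|w\|_s, \tag{2.6}
$$
$$
\|Sw\|_{s,-}+\|(I-K_\alpha)w\|_{s,-}\le C\|w\|_{s,+}. \tag{2.7}
$$

**Lemma 2.1 (Products).** *For grid functions $a$ and $w$ we have $\|a\|_\infty\le C\|a\|_2$, and*
$$
\begin{aligned}
\|aw\|_s&\le C\|a\|_2\|w\|_s &&(s=-1,0,1,2),\\
\|aw\|_{s,-}&\le C\|a\|_2\|w\|_{s,-}&&(s=0,2),\\
\|aw\|_{2,+}&\le C\big(\|a\|_{2,+}\|w\|_2+\|a\|_2\|w\|_{2,+}\big).
\end{aligned}
$$

*Proof.* The symbol of $A^{1/2}$ is $\lambda(\xi)=(\sum_i|e^{\mathrm i\xi_ih_i}-1|^2/h_i^2)^{1/2}$. It is even and subadditive on the group of discrete frequencies. Moreover $\lambda(\xi)\ge2|\xi|/\pi$ when $|\xi_i|\le\pi/h_i$ for all $i$. Since $d\le3$, we get $\sum_\xi(1+\lambda^2)^{-2}\le C$. Hence the Fourier coefficients satisfy $\sum_\xi|\hat a(\xi)|\le C\|a\|_2$. This proves the maximum-norm bound and the first inequality for $s=0$.

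Let $W$ be the symbol of $\Lambda^2$ or of $\omega\Lambda^2$. It increases with $\lambda$, and grows by a factor of at most $8$ when $\lambda$ is doubled. Thus $W(\xi+\xi')\le8(W(\xi)+W(\xi'))$. Young's convolution inequality now gives the first inequality for $s=2$, and the third inequality.

The case $s=1$ follows by interpolation, and $s=-1$ by duality. The second inequality follows from the first and the formula for $\|\cdot\|_{s,-}$. ∎

In particular, $\|\cdot\|_2$ is an algebra norm up to a fixed factor. Convergent power series may therefore be applied to functions that are small in this norm.

**Lemma 2.2 (Commutator estimates).** *Let $a$ be periodic and bounded in $C^4$, and let $\varphi$ be Lipschitz on $[0,\infty)$. Then, with constants depending on $\|a\|_{C^4}$,*
$$
\|[K,a]w\|_{2,-}+\|[K_\alpha,a]w\|_{2,-}\le C\sqrt\tau\,\|w\|_2, \tag{2.8}
$$
$$
\|[A,a]Sw\|_{0,-}\le C\sqrt\tau\,\|w\|_2, \tag{2.9}
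$$
$$
\|[\varphi(\sqrt{\tau A}),a]w\|\le C\operatorname{Lip}(\varphi)\sqrt\tau\,\|w\|. \tag{2.10}
$$

*Proof.* The discrete product rule reads
$$
[A,a]w=-(\Delta_ha)w-\sum_i\big(D_i^+a\,D_i^+w+D_i^-a\,D_i^-w\big).
$$
By Lemma 2.1, $\|[A,a]w\|_s\le C\|w\|_{s+1}$ for $s=-1,0,1$.

We have $[K_\alpha,a]=-\alpha\tau K_\alpha[A,a]K_\alpha$ and
$$
\|\tau K_\alpha g\|_{2,-}=\sqrt\tau\,\|(I+\tau\Lambda^2)^{1/2}K_\alpha g\|_1\le C\sqrt\tau\,\|g\|_1 .
$$
The same holds for $K$, and (2.8) follows.

The left side of (2.9) is at most $C(\|Sw\|_1+\tau^{-1/2}\|Sw\|)$. We conclude by using $S\le\sqrt\tau\Lambda$ and $S\le\tau\Lambda^2$.

The Fourier kernel of the commutator in (2.10) is bounded by $\operatorname{Lip}(\varphi)\sqrt\tau\,\lambda(\xi-\xi')|\hat a(\xi-\xi')|$. Since $\sum_\xi\lambda|\hat a|\le C\|a\|_3$, Young's inequality gives (2.10). ∎

## 3. The GS-EOP schemes

In this section we recall the GSPM, build the high-order schemes from it, and prove their energy stability. Let $\mathcal N(z)=z/|z|$ for $z\ne0$, and let $\mathcal N(0)$ be a fixed unit vector.

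### 3.1. The Gauss–Seidel projection method

Given a grid function $u$ with $|u|=1$, put $f=f_0-B_hu$. One step $u\mapsto\Phi_\tau(u)$ of the method of [17] starts with the sweep
$$
\begin{aligned}
u_1^*&=u_1+g_2u_3-g_3u_2,\\
u_2^*&=u_2+g_3u_1^*-g_1^*u_3,\\
u_3^*&=u_3+g_1^*u_2^*-g_2^*u_1^*,
\end{aligned}
\qquad\text{where}\quad g_i=K(u_i+\tau f_i),\quad g_i^*=K(u_i^*+\tau f_i). \tag{3.1}
$$
A heat step and a rescaling follow:
$$
u^{**}=K_\alpha(u^*+\alpha\tau f),\qquad \Phi_\tau(u)=\mathcal N(u^{**}). \tag{3.2}
$$
This takes seven scalar solves with constant coefficients. The GSPM iterates are
$$
u_\tau^0=m(0),\qquad u_\tau^{n+1}=\Phi_\tau(u_\tau^n).
$$
By antisymmetry, the three updates in (3.1) are unchanged if $g_i$ and $g_i^*$ are replaced by
$$
y_i=g_i-u_i=-Su_i+\tau Kf_i,\qquad y_i^*=g_i^*-u_i^*=-Su_i^*+\tau Kf_i. \tag{3.3}
$$

### 3.2. High-order schemes with the EOP update

Fix $k\ge1$, let $t^n=n\tau$, and define
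$$
E_h(u)=\tfrac12(Au,u)+\tfrac12(B_hu,u)-(f_0,u).
$$
Start from $m^0=\tilde m^0=m(0)$ and $R^0=E_h(m^0)$.

**Step I.** Advance $k$ independent GSPM sequences, with steps $\tau,\tau/2,\dots,\tau/k$, to the time $t^{n+1}$. Set
$$
\tilde m^{n+1}=\mathcal N\Big(\sum_{j=1}^kc_j\,u_{\tau/j}^{\,j(n+1)}\Big),\qquad c_j=\prod_{\substack{1\le i\le k\\ i\ne j}}\frac{j}{j-i}. \tag{3.4}
$$
For $k=1$ this is the GSPM itself.

**Step II.** Update
$$
R^{n+1}=\min\{R^n,E_h(\tilde m^{n+1})\},\qquad
m^{n+1}=\begin{cases}\tilde m^{n+1}&\text{if }E_h(\tilde m^{n+1})\le R^n,\\ m^n&\text{otherwise.}\end{cases} \tag{3.5}
$$
Step II does not alter the sequences of Step I.

**Theorem 3.1.** *For all $\tau,h>0$ and all $n$,*
$$
|m^n|=1,\qquad R^n=E_h(m^n)=\min_{0\le j\le n}E_h(\tilde m^j),\qquad E_h(m^{n+1})\le E_h(m^n),\qquad \|m^n\|_1\le C.
$$

*Proof.* The first three statements follow from (3.5) by induction. Since $|m^n|=1$, (2.4) gives $(Am^n,m^n)\le2E_h(m^0)+C$. ∎

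## 4. Error estimates

In this section we analyze the GSPM and the schemes (3.4)–(3.5). The main result is the following.

**Theorem 4.1.** *Let $\alpha>0$ and $k\ge1$, and let $m$ be a smooth solution of (2.1) on $[0,T]$. There are $\tau_0,h_0,C>0$ such that, for all $\tau\le\tau_0$, $h\le h_0$ and $t^n\le T$,*
$$
\|u_\tau^n-m(t^n)\|_2\le C(\tau+h^2), \tag{4.1}
$$
$$
\|\tilde m^n-m(t^n)\|_2\le C(\tau^k+h^2). \tag{4.2}
$$
*If in addition $\partial_tm(\cdot,t)\not\equiv0$ for every $t\in[0,T]$, then*
$$
\|m^n-m(t^n)\|_2\le C(\tau^k+h^2). \tag{4.3}
$$

**Remark 4.1.** Some implementations re-evaluate $f$ at the intermediate stages of (3.1)–(3.2). The proof covers them too. The extra terms are smooth and of order $\tau^2$ in Lemma 4.2, and fall under rule (ii) in Lemma 4.3.

The proof rests on four lemmas and an induction. We first construct a smooth field that satisfies the scheme to order $k$.

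**Lemma 4.2.** *There is a field $v(\tau,t)$ of unit length, jointly smooth in $(\tau,t,x)$ for small $\tau\ge0$, with $v(0,t)=m(t)$ and $v(\tau,0)=m(0)$, such that $v^n=v(\tau,t^n)$ satisfies*
$$
v^{n+1}=\Phi_\tau(v^n)+\tau r^n,\qquad \|r^n\|_2\le\kappa:=C(\tau^k+h^2)\qquad(t^{n+1}\le T). \tag{4.4}
$$

*Proof.* Let $\Phi^0_\tau$ be the map (3.1)–(3.2) with $\Delta$ and $B$ in place of $\Delta_h$ and $B_h$. The $\tau$-derivatives of the symbol $(1+\tau|\xi|^2)^{-1}$ are polynomially bounded in $\xi$, uniformly for $\tau\ge0$. Therefore $\Phi_\tau^0$ maps smooth families of unit fields to smooth families, for small $\tau\ge0$.

Let $g$ be such a family, with effective field $H=\Delta g+f(g)$. By (3.3), both $y$ and $y^*$ equal $\tau H+O(\tau^2)$. The heat step thus returns $g-\tau g\times H+\alpha\tau H+O(\tau^2)$. The rescaling removes the normal part of the increment, so
$$
\Phi^0_\tau(g)=g+\tau F(g)+O(\tau^2). \tag{4.5}
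$$
In this paragraph and the next three, $O(\cdot)$ refers to every $C^p$ norm. Functions of $t$ are extended smoothly slightly beyond $T$.

We show by induction on $j$ that $v$ can be chosen with
$$
v(\tau,t+\tau)-\Phi_\tau^0(v(\tau,t))=O(\tau^{j+1}).
$$
For $j=1$, take $v=m$. Suppose the claim holds for $j$, and write the residual as $\tau^{j+1}b(t)+O(\tau^{j+2})$. It is a difference of two unit vectors that tend to $m$, so $m\cdot b=0$. Solve
$$
\partial_tz=F'(m)z-b,\qquad z(0)=0.
$$
The principal part $(\alpha-m\times)\Delta$ is strongly parabolic, so this linear system has a smooth solution.

For any smooth field $g$, (2.3) gives
$$
g\cdot F(g)=\alpha\big(\tfrac12\Delta|g|^2+(|\nabla g|^2-g\cdot f(g))(|g|^2-1)\big).
$$
Linearizing this identity at $m$, we find that $q=m\cdot z$ solves
$$
\partial_tq=\alpha\Delta q+2\alpha\big(|\nabla m|^2-m\cdot f(m)\big)q,\qquad q(0)=0.
$$
Hence $m\cdot z=0$.

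Put $v_\sigma=\mathcal N(v+\sigma z)$ and
$$
\Psi(\tau,\sigma)=\tau^{-1}\big[v_\sigma(\tau,t+\tau)-\Phi^0_\tau(v_\sigma(\tau,t))\big].
$$
This function is smooth up to $\tau=0$. By (4.5), $\partial_\sigma\Psi(0,0)=\partial_tz-F'(m)z=-b$. It follows that
$$
\Psi(\tau,\tau^j)=\Psi(\tau,0)-\tau^jb+O(\tau^{j+1})=O(\tau^{j+1}).
$$
Replacing $v$ by $v_{\tau^j}$ proves the claim for $j+1$. We stop at $j=k$.

It remains to compare $\Phi_\tau$ with $\Phi_\tau^0$. For smooth $g$, let $g_\tau=(I-\tau\Delta)^{-1}g$. Then
$$
\|Kg-g_\tau\|_2=\tau\|K(\Delta_h-\Delta)g_\tau\|_2\le C\tau h^2\|g\|_{C^6},
$$
and a similar bound holds for $K_\alpha$. By (2.4), each occurrence of $\tau f$ also contributes $O(\tau h^2)$. The remaining operations are products and the rescaling of a field of nearly unit length. These are locally Lipschitz for $\|\cdot\|_2$. Thus $\|\Phi_\tau(v^n)-\Phi^0_\tau(v^n)\|_2\le C\tau h^2$, and (4.4) follows. ∎

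The fields $v^n$ are bounded in $C^4$, and $\|v^{n+1}-v^n\|_2\le C\tau$. In the next three lemmas we fix $n$ and write $v=v^n$. Define
$$
L=\begin{pmatrix}0&0&0\\ v_3&0&0\\ -v_2&v_1&0\end{pmatrix},\qquad J=L-L^{\mathsf T},\qquad\text{so that}\quad Jw=v\times w .
$$
The operator matrix $LS$ is strictly lower triangular, so $(I-LS)^{-1}=I+LS+(LS)^2$. In the same way, $(I-L^{\mathsf T}S)^{-1}=I+L^{\mathsf T}S+(L^{\mathsf T}S)^2$. Set
$$
\Theta=(I-LS)^{-1}J,\qquad G=(I-LS)^{-1}(I-L^{\mathsf T}S)=I+\Theta S. \tag{4.6}
$$
The next lemma shows that $G$ is the linearized sweep, and that $\Theta$ does not see the rescaling.

**Lemma 4.3.** *There is $\delta_0\in(0,1]$ with the following property. Let $\tau\le\delta_0$, let $|u|=1$, and suppose that $e=u-v$ satisfies $\|e\|_2\le\delta_0$. Then*
$$
\|\Phi_\tau(u)-\Phi_\tau(v)\|_2\le C\|e\|_2, \tag{4.7}
$$
$$
\big\|\Theta\big(\Phi_\tau(u)-\Phi_\tau(v)\big)-\Theta K_\alpha Ge\big\|_{2,-}\le C\big(\sqrt\tau\,\|e\|_2+\|e\|_2\|e\|_{2,+}\big). \tag{4.8}
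$$

*Proof.* Write $\mathcal O$ for any grid function whose $\|\cdot\|_{2,-}$ norm is bounded by the right side of (4.8). Lemma 2.1 and (2.6) give four rules.

- (i) The class $\mathcal O$ is preserved by $S$, $K$, $K_\alpha$, and by multiplication with functions that are bounded in $\|\cdot\|_2$.
- (ii) If $\|g\|_2\le C\tau\|e\|_2$, then $g=\mathcal O$.
- (iii) If $\|g\|_2\le C(\tau+\|e\|_2)$ and $\|g'\|_{2,-}\le C\|e\|_{2,+}$, then $gg'=\mathcal O$.
- (iv) $\|\mathcal O\|_{2,-}\le C\|e\|_{2,+}$.

We have $\|Sv\|_2\le\tau\|v\|_4$. Going through the stages for the input $v$, we obtain
$$
\|y(v)\|_2+\|y^*(v)\|_2+\|v^*-v\|_2+\|v^{**}-v\|_2\le C\tau. \tag{4.9}
$$
Put $e^*=u^*-v^*$ and $e^{**}=u^{**}-v^{**}$.

*The sweep.* We prove, successively for $l=1,2,3$, that
$$
\|e_l^*-e_l\|_{2,-}\le C\|e\|_{2,+}. \tag{4.10}
$$
By (2.6), this bound implies $\|e_l^*\|_2\le C\|e\|_2$ and $\|e_l^*\|_{2,+}\le C\|e\|_{2,+}$.

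The update of component $l$ consists of products $y_i^\flat u_j^\natural$. Here $\flat$ and $\natural$ are blank or $*$, and a star occurs only on components with index less than $l$. By (3.3), (2.4) and rule (ii),
$$
y_i^\flat(u)-y_i^\flat(v)=-Se_i^\flat+\mathcal O.
$$
By (2.7) and rule (iv), the $\|\cdot\|_{2,-}$ norm of this difference is at most $C\|e\|_{2,+}$. Rules (i)–(iii) and (4.9) then give
$$
\begin{aligned}
y_i^\flat(u)u_j^\natural-y_i^\flat(v)v_j^\natural
&=\big(y_i^\flat(u)-y_i^\flat(v)\big)\big(v_j+(v_j^\natural-v_j)+e_j^\natural\big)+y_i^\flat(v)e_j^\natural\\
&=-v_jSe_i^\flat+\mathcal O .
\end{aligned}
$$
This proves (4.10). Collecting the three components, we get
$$
e^*=e+LSe^*-L^{\mathsf T}Se+\mathcal O,\qquad\text{and hence}\qquad e^*=Ge+\mathcal O .
$$

*The heat step.* We have $e^{**}=K_\alpha e^*+\mathcal O$. Together with (2.7) and (4.10), this gives
$$
e^{**}=K_\alpha Ge+\mathcal O,\qquad \|e^{**}-e\|_{2,-}\le C\|e\|_{2,+},\qquad \|e^{**}\|_2\le C\|e\|_2. \tag{4.11}
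$$

*The rescaling.* Since $|u|=1$,
$$
\chi(u):=|u^{**}|^2-1=(u^{**}-u)\cdot(u^{**}+u),
$$
and the same holds for $v$. Thus $\|\chi(v)\|_2\le C\tau$. Moreover,
$$
\chi(u)-\chi(v)=(e^{**}-e)\cdot(u^{**}+u)+(v^{**}-v)\cdot(e^{**}+e),
$$
so $\|\chi(u)-\chi(v)\|_{2,-}\le C\|e\|_{2,+}$.

For small $\delta_0$, the scaling factor $\eta=(1+\chi)^{-1/2}$ and its divided difference are given by power series that converge in $\|\cdot\|_2$. Hence
$$
\|\eta(v)-1\|_2\le C\tau,\qquad \|\eta(u)-\eta(v)\|_{2,-}\le C\|e\|_{2,+}.
$$
Since $\|u^{**}-v\|_2\le C(\tau+\|e\|_2)$, rules (ii) and (iii) yield
$$
\begin{aligned}
\Phi_\tau(u)-\Phi_\tau(v)&=\eta(v)e^{**}+(\eta(u)-\eta(v))u^{**}\\
&=e^{**}+(\eta(u)-\eta(v))v+\mathcal O .
\end{aligned}
$$
This gives (4.7). Finally, $\Theta$ annihilates every pointwise multiple of $v$, and it preserves the class $\mathcal O$. So (4.8) follows from (4.11). ∎

We next pass from the error $e$ to the variable $\Lambda^2\Theta e$.

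**Lemma 4.4.** *For every grid function $e$,*
$$
\|\Lambda^2\Theta K_\alpha Ge-K_\alpha G\Lambda^2\Theta e\|_{0,-}\le C\sqrt\tau\,\|e\|_2. \tag{4.12}
$$
*There is also $\delta_1>0$ such that, if $|v+e|=1$ and $\|e\|_2\le\delta_1$, then $w=\Lambda^2\Theta e$ satisfies*
$$
\|e\|_2\le C\|w\|,\qquad \|e\|_{2,+}\le C\|w\|_{0,+}. \tag{4.13}
$$

*Proof.* From $G=I+\Theta S$ we get $\Theta G-G\Theta=\Theta[\Theta,S]$. Therefore
$$
\Lambda^2\Theta K_\alpha G-K_\alpha G\Lambda^2\Theta
=\Lambda^2[\Theta,K_\alpha]G+\Lambda^2K_\alpha\Theta[\Theta,S]+K_\alpha[A,G]\Theta .
$$
The operator $\Theta$ is a polynomial in $S$ and in multiplications by components of $v$. Each factor is bounded for $\|\cdot\|_2$ and for $\|\cdot\|_{2,-}$. The Leibniz rule for commutators and (2.8) thus bound the first two terms.

The operator $G$ is a polynomial in $LS$ and $JS$, which are bounded for $\|\cdot\|_2$ and for $\|\cdot\|_{0,-}$. Since $[A,aS]=[A,a]S$, (2.9) bounds the third term. This proves (4.12).

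If $|v+e|=|v|=1$, then $v\cdot e=-|e|^2/2$. Hence
$$
e=-J^2e+(v\cdot e)v=-J(I-LS)\Lambda^{-2}w-\tfrac12|e|^2v .
$$
By (2.5), $\|v\|_{2,+}\le\sqrt\tau\|v\|_3$. So Lemma 2.1 and (2.6) show that multiplication by components of $v$ is bounded for $\|\cdot\|_{2,+}$. We obtain
$$
\|e\|_2\le C\|w\|+C\|e\|_2^2,\qquad \|e\|_{2,+}\le C\|w\|_{0,+}+C\|e\|_2\|e\|_{2,+}.
$$
For small $\delta_1$, the last terms are absorbed. ∎

The central estimate concerns the quadratic form
$$
Q(w)=\|w\|^2-(S^{1/2}w,LS^{1/2}w).
$$

**Lemma 4.5.** *For every $\alpha>0$ there is $c_0>0$ such that, for all $w$,*
$$
\tfrac25\|w\|^2\le Q(w)\le\tfrac85\|w\|^2,\qquad \|Gw\|_{0,+}\le C\|w\|_{0,+}, \tag{4.14}
$$
$$
Q(K_\alpha Gw)+c_0\|w\|_{0,+}^2\le Q(w)+C\tau\|w\|^2. \tag{4.15}
$$

*Proof.* Since $|v|=1$, every $z\in\mathbb R^3$ satisfies
$$
|z\cdot Lz|=|v_3z_1z_2-v_2z_1z_3+v_1z_2z_3|\le\big(z_1^2z_2^2+z_1^2z_3^2+z_2^2z_3^2\big)^{1/2}\le|z|^2/\sqrt3 .
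$$
As $0\le S\le I$, the bounds on $Q$ follow.

Let $w^*=Gw$. By (4.6),
$$
w^*-w=(I-LS)^{-1}JSw=(I-L^{\mathsf T}S)^{-1}JSw^* .
$$
So $\|w^*-w\|$ is bounded both by $C\|w\|_{0,+}$ and by $C\|w^*\|_{0,+}$. Consequently,
$$
C^{-1}\|w\|_{0,+}\le\|w^*\|_{0,+}\le C\|w\|_{0,+},\qquad \|w^*\|\le C\|w\|. \tag{4.16}
$$

*The sweep conserves $Q$ up to a commutator.* Put $\tilde L=S^{1/2}LS^{1/2}$, so that $Q(w)=\|w\|^2-(w,\tilde Lw)$. The equation $w^*-w=LSw^*-L^{\mathsf T}Sw$ can be written as
$$
w^*-w=\tilde Lw^*-\tilde L^{\mathsf T}w+g,\qquad
g=[L,S^{1/2}]S^{1/2}w^*-[L^{\mathsf T},S^{1/2}]S^{1/2}w .
$$
By (2.10) with $\varphi(x)=x/\sqrt{1+x^2}$, we have $\|g\|\le C\sqrt\tau\|w\|_{0,+}$. Take the inner product with $w^*+w$. The mixed terms $(\tilde Lw^*,w)$ and $-(\tilde L^{\mathsf T}w,w^*)$ cancel, which leaves
$$
Q(w^*)-Q(w)=(g,w^*+w)\le C\sqrt\tau\,\|w\|_{0,+}\|w\|. \tag{4.17}
$$

*The heat step dissipates $Q$.* Let $V=(I-K_\alpha^2)^{1/2}$. Since $K_\alpha^2+V^2=I$,
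$$
L=K_\alpha LK_\alpha+VLV-Z,\qquad Z=K_\alpha[L,K_\alpha]+V[L,V].
$$
The operators $K_\alpha$ and $V$ correspond to the Lipschitz functions
$$
\varphi(x)=\frac1{1+\alpha x^2}\qquad\text{and}\qquad\varphi(x)=\frac{x\sqrt{2\alpha+\alpha^2x^2}}{1+\alpha x^2}.
$$
By (2.10), $Z$ has operator norm at most $C\sqrt\tau$. Also, (2.5) gives
$$
V^2\ge I-K_\alpha\ge\min(1,\alpha)(\omega^2-\tau I).
$$
Hence
$$
\begin{aligned}
Q(w^*)-Q(K_\alpha w^*)&=Q(Vw^*)+(S^{1/2}w^*,ZS^{1/2}w^*)\\
&\ge\tfrac25\min(1,\alpha)\big(\|w^*\|_{0,+}^2-\tau\|w^*\|^2\big)-C\sqrt\tau\,\|w^*\|_{0,+}\|w^*\| .
\end{aligned}
$$
Combining this with (4.16), (4.17) and Young's inequality proves (4.15). ∎

**Proof of Theorem 4.1.** Let $\Theta_n$, $G_n$ and $Q_n$ be the objects built from $v^n$. Put
$$
e^n=u_\tau^n-v^n,\qquad w^n=\Lambda^2\Theta_ne^n .
$$
Then $e^0=w^0=0$. We make the induction hypothesis
$$
\|e^j\|_2\le\delta\qquad(0\le j\le n), \tag{4.18}
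$$
where $\delta\le\min(\delta_0,\delta_1)$ is fixed below. The constants $C$ in Steps 1 and 2 do not depend on $\delta$ or $n$.

**Step 1: The error equation.** Let $j\le n$. By (4.4),
$$
e^{j+1}=\Phi_\tau(u_\tau^j)-\Phi_\tau(v^j)-\tau r^j,
$$
and (4.7) gives
$$
\|e^{j+1}\|_2\le C(\|e^j\|_2+\tau\kappa). \tag{4.19}
$$
The operator $\Theta_{j+1}-\Theta_j$ has norm $O(\tau)$ for $\|\cdot\|_2$. By (2.6) and (4.19),
$$
\|(\Theta_{j+1}-\Theta_j)e^{j+1}\|_{2,-}+\|\tau\Theta_jr^j\|_{2,-}\le C\sqrt\tau\,(\|e^j\|_2+\kappa).
$$
Combining this with (4.8), (4.12) and (4.13), we obtain
$$
w^{j+1}=K_\alpha G_jw^j+\rho^j,\qquad
\|\rho^j\|_{0,-}\le C\sqrt\tau\,(\|w^j\|+\kappa)+C\delta\|w^j\|_{0,+}. \tag{4.20}
$$

**Step 2: The energy estimate.** For any $z$ and $\rho$, we have $|(z,\rho)|\le\|z\|_{0,+}\|\rho\|_{0,-}$, $\|S^{1/2}z\|\le\|z\|_{0,+}$ and $\|\rho\|\le\|\rho\|_{0,-}$. Therefore
$$
Q_j(z+\rho)\le Q_j(z)+C\|z\|_{0,+}\|\rho\|_{0,-}+C\|\rho\|_{0,-}^2 .
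$$
Take $z=K_\alpha G_jw^j$ and $\rho=\rho^j$. Lemma 4.5, (4.20) and Young's inequality give
$$
Q_j(w^{j+1})+\big(\tfrac12c_0-C\delta^2\big)\|w^j\|_{0,+}^2\le Q_j(w^j)+C\tau\big(\|w^j\|^2+\kappa^2\big).
$$
Choose $\delta$ so that $C\delta^2\le c_0/2$. Since $\|v^{j+1}-v^j\|_\infty\le C\tau$, we also have $Q_{j+1}\le(1+C\tau)Q_j$. Thus
$$
Q_{j+1}(w^{j+1})\le(1+C\tau)Q_j(w^j)+C\tau\kappa^2 .
$$
The discrete Gronwall inequality and (4.14) yield $\|w^{n+1}\|\le C\kappa$ whenever $t^{n+1}\le T$.

**Step 3: Closing the induction.** Decrease $\delta$ if necessary, so that (4.19) gives $\|e^{n+1}\|_2\le\delta_1$ whenever $\kappa\le\delta$. Then (4.13) applies at level $n+1$, and $\|e^{n+1}\|_2\le C_1\kappa$ with $C_1$ independent of $n$.

Now choose $\tau_0\le\delta_0$ and $h_0$ so small that $\max(1,C_1)\kappa\le\delta$. Then (4.18) holds at level $n+1$. We have proved
$$
\|u_\tau^n-v(\tau,t^n)\|_2\le C(\tau^k+h^2)\qquad(t^n\le T). \tag{4.21}
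$$
Since $v(\tau,t)=m(t)+O(\tau)$, this implies (4.1).

**Step 4: The high-order schemes.** Taylor's theorem gives
$$
v(\tau,t)=m(t)+\sum_{i=1}^{k-1}\tau^iz_i(t)+O(\tau^k)\quad\text{in }C^2,
$$
with $z_i$ independent of $\tau$. The $c_j$ in (3.4) are the Lagrange weights at $0$ for the nodes $1/j$. Hence $\sum_jc_j=1$ and $\sum_jc_jj^{-i}=0$ for $1\le i<k$.

Apply (4.21) with each step $\tau/j$. The linear combination in (3.4) then differs from the exact solution by $O(\tau^k+h^2)$ in $\|\cdot\|_2$. The map $\mathcal N$ is Lipschitz in this norm near $m(t^n)$, so (4.2) follows.

**Step 5: The EOP update.** Put $\varepsilon=\tau^k+h^2$. By (4.2) and the consistency of $E_h$,
$$
|E_h(\tilde m^i)-E(m(t^i))|\le C\varepsilon\qquad(t^i\le T).
$$
By (3.5) and Theorem 3.1, $m^n=\tilde m^j$ for some $j\le n$ with $E_h(\tilde m^j)\le E_h(\tilde m^n)$. The energy law (2.2) then gives
$$
\frac{\alpha}{1+\alpha^2}\int_{t^j}^{t^n}\!\!\int_\Omega|\partial_tm|^2=E(m(t^j))-E(m(t^n))\le C\varepsilon .
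$$
Under the additional assumption, $\int_\Omega|\partial_tm|^2$ has a positive minimum on $[0,T]$. Hence $t^n-t^j\le C\varepsilon$, and
$$
\|m^n-m(t^n)\|_2\le\|\tilde m^j-m(t^j)\|_2+C(t^n-t^j)\le C\varepsilon .
$$
This proves (4.3). ∎

## 5. Concluding remarks

We have shown that the Gauss–Seidel projection method converges at the rate $O(\tau+h^2)$ for every positive damping, with no coupling between $\tau$ and $h$. It also generates fully decoupled, constant-coefficient schemes of every order in time. The proof depends on two facts: the variable $\Theta e$ does not see the rescaling, and the sweep conserves $Q$ up to a commutator that any positive damping absorbs.

The results have the following limits. The constants deteriorate as $\alpha\to0$, and the undamped equation is not covered. The analysis concerns smooth solutions on boxes, so it excludes the stray field of a finite sample with edges. The unconditional energy law holds for the sequence selected in Step II; we do not claim it for the plain GSPM iterates.
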